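\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Homeo}{\mathsf{Homeo}}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{xthm}{Theorem}
\renewcommand{\thexthm}{\Alph{xthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Topologically trivial vector bundles of rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
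A real vector bundle of rank at most three over a sphere is determined by its underlying fibre bundle. We show that this fails in rank four: the inclusion $O(4)\to\Top(4)$ has non-zero kernel on $\pi_{8k+6}$ for every $k\geq0$. The first example is the pullback of the tangent bundle of $S^4$ along $\eta^3\colon S^7\to S^4$, and both its rank and the dimension of its base are the smallest possible. The proof evaluates one Samelson product in $\Top(4)$ in two ways, using inversion of the quaternions and rotation of the Poincar\'e homology sphere.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\Top(d)$ for the group of homeomorphisms of $\R^d$ which fix the origin. Discarding the linear structure on the fibres of a real vector bundle of rank $d$ leaves a fibre bundle with structure group $\Top(d)$. Over $S^n$, the effect on clutching functions is the homomorphism
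\begin{equation}\label{eq:forget}
\pi_{n-1}O(d)\longrightarrow\pi_{n-1}\Top(d).
\end{equation}
We call a vector bundle \emph{topologically trivial} if this fibre bundle is trivial. Concretely, the total space is then homeomorphic to $S^n\times\R^d$ over $S^n$, by a homeomorphism which need not be linear on fibres. Must such a vector bundle be trivial?

Milnor \cite[Lemma 9.1]{Milnor} showed that the answer is no if the sphere is replaced by a Moore space. Over spheres the question is more delicate. The map \eqref{eq:forget} is a bijection for $d\leq3$, it is injective when $d$ is large compared with $n$, and its kernel is always finite. Burghelea and Lashof \cite{BL} studied the question through the derivative of a diffeomorphism of a disc, and conjectured injectivity in a metastable range. Crowley, Schick and Steimle \cite[Corollary 1.2]{CSS} disproved their conjecture by showing that the pullback of $TS^{11}$ along the essential map $S^{17}\to S^{11}$ is non-trivial but topologically trivial. Their proof uses diffeomorphisms of $D^{11}$ and an exotic $17$-sphere. We know of no other example over a sphere in the literature.

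The first rank in which \eqref{eq:forget} could have a kernel is $d=4$. The space $\Top(4)/O(4)$ is understood through degree $4$ by work of Quinn and Lashof--Taylor, see \cite[Theorem 8.7A]{FQ}. Beyond that range $\Top(4)$ is known to be much larger than $O(4)$. Lin and Xie \cite{LX}, extending work of Watanabe \cite{Watanabe}, found graph homology in its rational homotopy groups, and Galatius and Randal-Williams \cite{GRW} proved that its Pontryagin classes are algebraically independent. These results concern classes which do not come from $O(4)$, and they leave open whether any class from $O(4)$ dies.

In this paper we settle the question in rank four.

\begin{xthm}\label{thm:A}
For every $k\geq0$ there is a class $\gamma_k\in\pi_{8k+6}(S^3)$ of order two such that the rank four vector bundle
\[
V_k=(\Sigma\gamma_k)^*TS^4\longrightarrow S^{8k+7}
\]
is non-trivial but topologically trivial. In particular, $\pi_{8k+6}O(4)\to\pi_{8k+6}\Top(4)$ is not injective.
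\end{xthm}

Stably, $\gamma_k$ is $\eta^2$ times a member of Adams' $\mu$-family. Here are three geometric consequences, the last two of which are proved in Section~\ref{sec:digression}.
\begin{itemize}
\item The inclusion $\Diff(\R^4)\to\Homeo(\R^4)$ fails to be injective on infinitely many homotopy groups. That is, the standard $\R^4$ carries exotic families of diffeomorphisms.
\item The bundle $V_k$ has no complex structure. Being the realification of a complex bundle is therefore not a property of the underlying fibre bundle, even in rank four over a sphere.
\item There is a topological $S^4$-bundle over $S^{8k+8}$ which is not fibre homotopy equivalent to any smooth bundle of closed $4$-manifolds.
\end{itemize}

The case $k=0$ has a shorter proof, which we give first. It also turns out to be minimal.

\begin{xthm}\label{thm:B}
The pullback of $TS^4$ along $\eta^3\colon S^7\to S^4$ is non-trivial but topologically trivial. Conversely, if a vector bundle of rank $d$ over $S^n$ is non-trivial but topologically trivial, then $d\geq4$ and $n\geq7$, and $n=7$ forces $d=4$.
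\end{xthm}

\subsection*{Methods}
The paper is divided into two parts. Part~\ref{part:1} establishes two relations in the homotopy theory of $\Top(4)$, and rests on the following ideas.

\subsubsection*{Idea 1: writing a linear class as a non-linear commutator}
Identify $\R^4$ with the quaternions $\HH$, and define $\lambda,\rho,\tau\colon S^3\to SO(4)$ by
\[
\lambda(x)v=xv,\qquad\rho(x)v=xvx^{-1},\qquad\tau(x)v=x^{-1}vx^{-1}.
\]
Then $\rho$ is the double cover of $SO(3)$, the map $\tau$ is a clutching function for $TS^4$, and $\rho=2\lambda+\tau$ in $\pi_3SO(4)$. The group $\pi_3\Top(4)$ also contains a non-linear class $\kappa$ of order two, which carries the Kirby--Siebenmann invariant. Since $2\kappa=0$, the Samelson products $\langle\tau,\kappa\rangle$ and $\langle\rho,\kappa\rangle$ agree. The tangent bundle of $S^4$ is preserved by all homeomorphisms, and this will show that the first product is the \emph{linear} class $\tau\circ\eta^3$.

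\subsubsection*{Idea 2: rotating the Poincar\'e sphere}
To evaluate $\langle\rho,\kappa\rangle$ we need to know how $SO(3)$ acts on $\kappa$. Freedman's theory supplies individual homeomorphisms, whereas we need a family of them. We obtain one by combining a single topological embedding with a smooth symmetry. The Poincar\'e sphere has a transitive $SO(3)$-action, it embeds topologically in $\R^4$, and the derivative of the embedding is $\kappa$ modulo linear classes. Cutting $\R^4$ along it and regluing by rotations produces a bundle which is trivial by the Alexander trick. Differentiating a trivialisation gives the relation we need.

Both relations have the same shape. A based family $\xi\colon B\to\Top(4)$ of homeomorphisms fixing $1\in\HH$ has a $J$-invariant $J\xi\colon B\wedge S^3\to S^3$, which records its action on $\HH\setminus0\simeq S^3$.

\begin{xthm}\label{thm:C}
The following hold in $\Top(4)$.
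\begin{enumerate}
\item If $\xi$ is a based family of homeomorphisms fixing $1$, parametrised by a finite connected complex, then $\langle\xi,\tau\rangle=\tau\circ J\xi$.
\item If $a\colon\RP^2\to SO(3)$ is the inclusion of the $2$-skeleton, then $\langle a,\kappa\rangle=\kappa\circ Ja$.
\end{enumerate}
\end{xthm}

For linear $\xi$, part (1) is a classical consequence of the description of sphere bundles over spheres by James and Whitehead \cite{JW}. The use of the Alexander trick to annihilate a derivative goes back to smoothing theory, and also underlies \cite{CSS}. In dimensions at least six, Galatius and Randal-Williams \cite{GRWAlex} prove an Alexander trick for all compact contractible manifolds, so that families of homeomorphisms of a homology sphere extend over its contractible filling. Part (2) is a tangential substitute for such an extension, and it needs only the ordinary Alexander trick.

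In Part~\ref{part:2} we deduce Theorem~\ref{thm:B} and then Theorem~\ref{thm:A}. The second relation shows that $\langle\rho,\kappa\rangle$ lies in $\kappa\circ\pi_6(S^3)$, which is zero because $\kappa$ has order two. For the infinite family we repeat this argument with coefficients in $\Z/8$, and compose with Adams' periodicity map.

\subsection*{Assumed knowledge}
Part~\ref{part:1} uses Kister's theorem on microbundles and a few standard theorems about topological $4$-manifolds, each of which is stated where it is needed. Part~\ref{part:2} is classical homotopy theory, and uses nothing from Part~\ref{part:1} beyond Theorem~\ref{thm:C} and Section~\ref{sec:kappa}.

\subsection*{Conventions}
\begin{itemize}
\item $\T\subset\Top(4)$ is the subgroup preserving orientation, with the compact-open topology, and $\T_1\subset\T$ is the stabiliser of $1\in\HH$. Thus $SO(4)\cap\T_1=SO(3)$.
\item The Samelson product of based maps $f\colon B\to\T$ and $f'\colon B'\to\T$ is their commutator $\langle f,f'\rangle\colon B\wedge B'\to\T$. It is additive in any variable whose domain is a suspension.
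\item Names for homotopy classes of spheres follow Toda \cite{Toda}. We write $\omega$ for the commutator map $S^3\wedge S^3\to S^3$. It generates $\pi_6(S^3)\cong\Z/12$ \cite{James}, and $6\omega=\eta^3$.
\end{itemize}

\part{Two relations in $\Top(4)$}\label{part:1}

We first introduce $\kappa$ and reduce both halves of Theorem~\ref{thm:C} to a statement about equivariance up to homotopy. Each half is then an application of the chain rule for homeomorphisms.

\section{The Kirby--Siebenmann class and the $J$-homomorphism}\label{sec:kappa}

Our starting point is the following.

\begin{thm}[{\cite[Theorem 8.7A]{FQ}}]\label{thm:FQ}
The stabilisation map $\Top(4)/O(4)\to\Top/O$ is $5$-connected. In particular, $\pi_i(\Top(4)/O(4))$ is $\Z/2$ for $i=3$ and vanishes for all other $i\leq4$.
\end{thm}

Thus $\T$ is a path-connected group, and we need not distinguish between free and based homotopies of maps into it. For a connected complex $B$ we have $[B,\T]\cong[\Sigma B,B\T]$. This has three consequences which we use freely. A homology equivalence of connected complexes induces a bijection on $[-,\T]$. Two maps which become homotopic after one suspension induce the same map on $[-,\T]$. Finally, $[B\wedge B',\T]\to[B\times B',\T]$ is injective.

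For $f\in\T$ and $x\in S^3$, put
\[
f\cdot x=f(x)/|f(x)|,\qquad\ev(f)=f\cdot1.
\]
Letting $\HH^\times$ act by left multiplication, the product map $\HH^\times\times\T_1\to\T$ is a homeomorphism. It restricts to the usual splitting $S^3\times SO(3)\cong SO(4)$, so
\begin{equation}\label{eq:split}
\pi_n\T=\lambda_*\pi_n(S^3)\oplus\pi_n\T_1,\qquad\pi_nSO(4)=\lambda_*\pi_n(S^3)\oplus\pi_nSO(3),
\end{equation}
with $\lambda_*$ injective. For a based map $\xi\colon B\to\T_1$, define
\[
J\xi\colon B\wedge S^3\longrightarrow S^3,\qquad(b,x)\longmapsto(\xi_b\cdot x)\,x^{-1}.
\]
This construction is induced by a based map $\T_1\to\Omega^3S^3$, so it gives homomorphisms $J\colon\pi_n\T_1\to\pi_{n+3}(S^3)$. By definition, $J\rho=\omega$.

The next lemma is known (compare \cite{RS}), but we include the short proof.

\begin{lem}\label{lem:kappa}
There is a class $\kappa\in\pi_3\T_1$ of order two such that $\pi_3\T=\pi_3SO(4)\oplus\Z/2\{\kappa\}$. It satisfies $J\kappa=\eta^3$.
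\end{lem}

\begin{proof}
Theorem~\ref{thm:FQ} and \eqref{eq:split} give an exact sequence
\[
0\longrightarrow\Z\{\rho\}\longrightarrow\pi_3\T_1\longrightarrow\Z/2\longrightarrow0.
\]
If it did not split then $\rho$ would be divisible by two, and so would the generator $J\rho$ of $\Z/12$. Hence it splits, which defines $\kappa$.

The image of $\kappa$ in $\pi_3\Top$ is torsion, and it is non-zero because it is non-zero in $\pi_3(\Top/O)$. Let $\G$ be the stable monoid of homotopy equivalences of spheres. Since $\pi_4\G=0$, the kernel of $\pi_3\Top\to\pi_3\G$ is isomorphic to $\pi_4(\G/\Top)$, which is infinite cyclic \cite{KS}. The image of $\kappa$ in $\pi_3\G$ is therefore non-zero, and so $J\kappa\neq0$. The only element of order two in $\pi_6(S^3)$ is $\eta^3$.
\end{proof}

\begin{definition}
Let $B$ be a finite connected complex and $\xi\colon B\to\T_1$ a based map. A class $\psi\in\pi_3\T$ is \emph{$\xi$-equivariant} if the two maps $B\times S^3\to\T$ given by
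\[
(b,x)\longmapsto\xi_b\,\psi(x)\,\xi_b^{-1}\qquad\text{and}\qquad(b,x)\longmapsto\psi(\xi_b\cdot x)
\]
are homotopic.
\end{definition}

\begin{lem}\label{lem:equivariant}
The $\xi$-equivariant classes form a subgroup of $\pi_3\T$. Each such class $\psi$ satisfies $\langle\xi,\psi\rangle=\psi\circ J\xi$ in $[B\wedge S^3,\T]$.
\end{lem}

\begin{proof}
Both maps in the definition respect pointwise products in $\psi$, which proves the first claim. For the second, define $\delta\colon S^3\wedge S^3\to\T$ by $\delta(z,x)=\psi(zx)\psi(x)^{-1}\psi(z)^{-1}$. On $B\times S^3$, equivariance shows that $\langle\xi,\psi\rangle$ is homotopic to
\[
\psi(\xi_b\cdot x)\,\psi(x)^{-1}=\delta\bigl(J\xi(b,x),x\bigr)\;\psi\bigl(J\xi(b,x)\bigr).
\]
The first factor on the right factors through the map $B\wedge S^3\to B\wedge S^3\wedge S^3$ induced by the reduced diagonal of $S^3$, and so is null.
\end{proof}

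\section{Inversion and the tangent bundle of the sphere}\label{sec:inversion}

We recall how to differentiate a homeomorphism. Let $B$ be a compact Euclidean neighbourhood retract. A \emph{family of germs} over $B$ is a continuous family of orientation-preserving open embeddings $f_b\colon(U,0)\to(\R^4,0)$, where $U$ is a ball about the origin which we are free to shrink. Kister \cite{Kister} proved that $\Top(4)$ is homotopy equivalent, by the inclusion, to the space of embeddings $(\R^4,0)\to(\R^4,0)$. Homotopy classes of families of germs are therefore identified with $[B,\T]$, in such a way that composition corresponds to multiplication.

If $f$ is an open embedding of an open subset of $\R^4$ in $\R^4$, its \emph{derivative} at $v$ is the germ
\[
D_vf\colon w\longmapsto f(v+w)-f(v).
\]
The chain rule $D_v(ff')=D_{f'(v)}f\circ D_vf'$ holds exactly. If $f$ is a smooth embedding, rescaling deforms $D_vf$ to the usual derivative. If $f\in\T$, then $t\mapsto D_{tv}f$ is a path from $f$ to $D_vf$ which depends continuously on $f$ and $v$.

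\begin{prop}\label{prop:tau}
The class $\tau$ is $\xi$-equivariant for every based map $\xi\colon B\to\T_1$ from a finite connected complex.
\end{prop}

\begin{proof}
Consider the involution $r(v)=-v^{-1}$ of $\HH\cup\{\infty\}$. Its usual derivative at $v\in\HH^\times$ is $w\mapsto v^{-1}wv^{-1}$, which is a positive multiple of $\tau(v/|v|)$. Each $\xi_b$ fixes $0$ and $\infty$, so $\xi_b^*=r\xi_br$ defines a map $\xi^*\colon B\to\T$. Differentiating $r\xi_b=\xi^*_br$ at $x\in S^3$ gives
\[
D_{\xi_b(x)}r\circ D_x\xi_b=D_{r(x)}\xi_b^*\circ D_xr.
\]
Applying the deformations above to the four terms, we obtain a homotopy
\[
\tau(\xi_b\cdot x)\,\xi_b\simeq\xi_b^*\,\tau(x)
\]
of maps $B\times S^3\to\T$. Restricting to $x=1$ shows that $\xi^*\simeq\xi$, and substituting this back gives the claim.
\end{proof}

\section{Rotations of the Poincar\'e sphere}\label{sec:poincare}

Let $Y$ be the quotient of $SO(3)$ by the icosahedral group, with its left $SO(3)$-action. This is the Poincar\'e homology sphere. It bounds the $E_8$-plumbing $W$, which is a smooth spin $4$-manifold of signature $\pm8$. We need the following facts.

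\begin{thm}\label{thm:freedman}
\leavevmode
\begin{enumerate}
\item Every homology $3$-sphere bounds a compact contractible topological $4$-manifold, and every topological homotopy $4$-sphere is homeomorphic to $S^4$ \cite{Freedman}.
\item The Kirby--Siebenmann invariant of a closed spin topological $4$-manifold is its signature divided by eight, modulo two \cite[\S10.2]{FQ}.
\end{enumerate}
\end{thm}

Choose a compact contractible manifold $\Delta$ with boundary $Y$. Its double is $S^4$, so we may regard $\Delta$ as a subset of $\R^4$ whose boundary has a bounded bicollar
\[
e\colon\R\times Y\longrightarrow\R^4,\qquad e^{-1}(\Delta)=(-\infty,0]\times Y.
\]
We identify $Y$ with $e(0\times Y)$. Identify the Lie algebra of $SO(3)$ with $\operatorname{Im}\HH$, so that the adjoint action is the standard one. Around each point $(0,y)$ of $\R\times Y$ we have the chart
\[
\HH=\R\oplus\operatorname{Im}\HH\ni t+z\longmapsto(t,\exp(z)y).
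\]
In the charts at $(0,y)$ and $(0,gy)$, an element $g\in SO(3)$ acts by the linear map $g$. The derivative of $e$ in these charts is the family of germs
\[
\phi(y)\colon t+z\longmapsto e(t,\exp(z)y)-e(0,y).
\]
After reflecting $\R^4$ if necessary, these preserve orientation, and we regard $\phi$ as a map $Y\to\T$.

\begin{lem}\label{lem:phi}
The map $p=\ev\circ\phi\colon Y\to S^3$ has degree $\pm1$, and $\phi\simeq\psi\circ p$ for a class $\psi\in\pi_3\T$ which does not lie in $\pi_3SO(4)$.
\end{lem}

\begin{proof}
Viewed as a map to $\R^4\setminus0$, the map $p$ is homotopic to $y\mapsto e(\varepsilon,y)-e(0,y)$ for small $\varepsilon>0$. The point $e(0,y)$ lies in $\Delta$ and the point $e(\varepsilon,y)$ does not. Contracting $\Delta$ to a point $v_0$ therefore deforms this map to $y\mapsto e(\varepsilon,y)-v_0$. The latter has degree $\pm1$, because $e(\varepsilon\times Y)$ bounds a compact region containing $v_0$ in its interior. Thus $p$ is a homology equivalence, and $\phi\simeq\psi\circ p$ for a unique $\psi$.

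The tangent microbundle of $\Delta\cup_YW$ is obtained by gluing the trivial bundle over $\Delta\subset\R^4$ to the vector bundle $TW$. With respect to the framing of $TW|_Y$ given by our charts, the gluing map is $\phi$. If $\psi$ were linear, this microbundle would have a vector bundle structure, and the Kirby--Siebenmann invariant of $\Delta\cup_YW$ would vanish. But this manifold is spin of signature $\pm8$, contradicting Theorem~\ref{thm:freedman}(2).
\end{proof}

Write $A=\RP^2$ for the $2$-skeleton of $SO(3)$, based at the identity, and $a\colon A\to SO(3)\subset\T_1$ for the inclusion. The next result is the geometric heart of the paper.

\begin{prop}\label{prop:phi}
The maps $A\times Y\to\T$ given by $(g,y)\mapsto\phi(gy)$ and $(g,y)\mapsto g\,\phi(y)\,g^{-1}$ are homotopic.
\end{prop}

\begin{proof}
Cover $\R^4$ by the open sets
\[
U_-=\Delta\cup e(\R\times Y),\qquad U_+=(\R^4\setminus\Delta)\cup e(\R\times Y),
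\]
and choose a closed round ball $D$ containing $U_-$. Form a space $E$ over $A$ by gluing $A\times U_-$ to $A\times U_+$, identifying the point $(g,e(t,y))$ of the first with the point $(g,e(t,gy))$ of the second.

\textbf{Trivialising $E$.} Let $O\subset A$ be an open set whose inclusion in $SO(3)$ is null-homotopic. For $g\in O$ choose $g_t\in SO(3)$, continuously in $g$ and $t\in\R$, with $g_t=1$ for $t\leq-1$ and $g_t=g$ for $t\geq1$. The formulae
\[
e(t,y)\longmapsto e(t,g_ty)\ \text{ on }U_-,\qquad e(t,y)\longmapsto e(t,g_tg^{-1}y)\ \text{ on }U_+,
\]
extended by the identity away from the bicollar, define a trivialisation $E|_O\cong O\times\R^4$. Any two of these trivialisations differ by homeomorphisms supported in $D$. The group of such homeomorphisms is contractible by the Alexander trick, so $E$ is trivial as a bundle with this structure group. Explicitly, there are families of orientation-preserving open embeddings $F^\pm_g\colon U_\pm\to\R^4$, continuous in $g\in A$, such that $F_g^+$ is the identity outside $D$ and
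\begin{equation}\label{eq:glue}
F_g^-\bigl(e(t,y)\bigr)=F_g^+\bigl(e(t,gy)\bigr).
\end{equation}

\textbf{Differentiating.} Let $D'$ be a closed round ball containing $D$ in its interior, and put $C=D'\setminus\operatorname{int}\Delta$. The derivatives of $F^-$ and $F^+$ give maps
\[
u_-\colon A\times\Delta\longrightarrow\T,\qquad u_+\colon A\times C\longrightarrow\T.
\]
The chain rule applied to \eqref{eq:glue} reads
\begin{equation}\label{eq:chain}
u_-(g,y)\,\phi(y)\simeq u_+(g,gy)\,\phi(gy)\,g
\end{equation}
as maps on $A\times Y$. By duality and excision,
\[
H_*(C,\partial D')\cong H^{4-*}(C,Y)\cong H^{4-*}(D',\Delta)=0.
\]
So $A\times\partial D'\to A\times C$ is a homology equivalence. Since $u_+$ is constant on $A\times\partial D'$, it is null. Since $\Delta$ is contractible, $u_-$ is homotopic to a map $u\colon A\to\T$ of the first variable alone. Hence \eqref{eq:chain} becomes
\[
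u(g)\,\phi(y)\simeq\phi(gy)\,g.
\]

\textbf{Identifying $u$.} Fix $y_0\in Y$. By Lemma~\ref{lem:phi}, the map $g\mapsto\phi(gy_0)$ factors through $S^3$ up to homotopy, so it is null on the $2$-complex $A$. Restricting the last homotopy to $A\times\{y_0\}$ therefore gives $u\simeq a$, and the result follows.
\end{proof}

\begin{cor}\label{cor:kappa}
The class $\kappa$ is $a$-equivariant.
\end{cor}

\begin{proof}
Elements of $SO(3)$ are isometries fixing $1$, so $\ev(gfg^{-1})=g\cdot\ev(f)$ for $f\in\T$. Applying $\ev$ to Proposition~\ref{prop:phi} gives $p(gy)\simeq g\cdot p(y)$. With $\psi$ as in Lemma~\ref{lem:phi}, we deduce that
\[
\psi\bigl(g\cdot p(y)\bigr)\simeq\psi\bigl(p(gy)\bigr)\simeq\phi(gy)\simeq g\,\psi\bigl(p(y)\bigr)\,g^{-1}.
\]
Since $1\times p\colon A\times Y\to A\times S^3$ is a homology equivalence, $\psi$ is $a$-equivariant.

The classes $\lambda$ and $\rho$ are also $a$-equivariant, because $SO(3)$ acts on $\HH$ by algebra automorphisms. They generate the subgroup $\pi_3SO(4)$, which has index two in $\pi_3\T$ and does not contain $\psi$. By Lemma~\ref{lem:equivariant}, every class in $\pi_3\T$ is $a$-equivariant.
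\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Lemma~\ref{lem:equivariant} to Proposition~\ref{prop:tau} and to Corollary~\ref{cor:kappa}.
\end{proof}

\part{Computations}\label{part:2}

The geometry is now finished. In Section~\ref{sec:moore} we collect the facts about Moore spaces which express that $\kappa$ has order two. We prove Theorem~\ref{thm:B} in Section~\ref{sec:seven}, using only the first parts of Lemmas~\ref{lem:moore} and~\ref{lem:cover}, and Theorem~\ref{thm:A} in Section~\ref{sec:higher}.

\section{Homotopy groups of Moore spaces}\label{sec:moore}

Write $P^n(m)=S^{n-1}\cup_me^n$, with bottom cell $i\colon S^{n-1}\to P^n(m)$ and pinch map $q\colon P^n(m)\to S^n$. For $m$ dividing $m'$, let
\[
\chi\colon P^n(m')\longrightarrow P^n(m)
\]
be the standard map of degree $1$ on the bottom cell and degree $m'/m$ on the top cell. We take these maps to be suspensions and to be compatible with composition. The cofibre sequence defining $P^n(m)$ gives the following, both unstably and stably.

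\begin{lem}\label{lem:trick}
Suppose that $n\geq4$ and that two maps $P^n(m)\to X$ are homotopic on the bottom cell. Then they differ by $\zeta\circ q$ for some $\zeta\in\pi_n(X)$. If $2\pi_n(X)=0$, they become homotopic after composition with $\chi\colon P^n(2m)\to P^n(m)$.\qed
\end{lem}

Let $M$ be the mod $2$ Moore spectrum. Recall that $\pi_1M=\Z/2$, that $\pi_2M=\Z/4\{\widetilde\eta\}$ with $q\widetilde\eta=\eta$ and $2\widetilde\eta=i\eta^2$, and that twice the identity of $M$ is $i\eta q$.

\begin{lem}\label{lem:moore}
Let $i\colon S^3\to P^4(2)$ be the bottom cell.
\begin{enumerate}
\item For every $\gamma\in\pi_6(S^3)$, the suspension of $i\circ\gamma$ is null.
\item For every map $\gamma\colon P^7(4)\to S^3$, the suspension of $i\circ\gamma\circ\chi\colon P^7(8)\to P^4(2)$ is null.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof $i$ denotes the bottom cell of $P^5(2)$. Let $\nu\in\pi_7(S^4)$ be the Hopf map, and let $w=\pm[\iota_4,\iota_4]$ be the Whitehead square, signed so as to have twice the Hopf invariant of $\nu$. We use the classical formulae
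\[
(2\iota_4)\circ\nu=2\nu+w,\qquad w=2\nu-\Sigma\omega',
\]
where $\omega'$ is a generator of $\pi_6(S^3)$; see \cite[Chapter XI]{Whitehead} and \cite[(5.8)]{Toda}. Since $2i=0$, the first formula gives $iw=-2i\nu$, while $2iw=\pm[2i,i]=0$. Hence $iw=2i\nu$, and the second formula gives $i\circ\Sigma\omega'=0$. This proves (1).

By (1) and Lemma~\ref{lem:trick}, part (2) will follow if $\pi_8(P^5(2))$ is generated by elements of order two. Let $F$ be the homotopy fibre of $q\colon P^5(2)\to S^5$. It has a cell structure $S^4\cup e^8\cup e^{12}\cup\cdots$ \cite{Gray}. Rationally $F$ is $\Omega S^5$, so the attaching map of the $8$-cell has infinite order. It follows that $\pi_8(F)$ is a quotient of $\pi_8(S^4)\cong(\Z/2)^2$. Thus the kernel of
\[
q_*\colon\pi_8(P^5(2))\longrightarrow\pi_8(S^5)\cong\Z/24
\]
is annihilated by two. The target is stable, and stably $2q=0$, so the image is contained in $\{0,\eta^3\}$. Finally, $\eta^3$ is the image of $\widetilde\eta\circ\eta^2$, which has order two.
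\end{proof}

Next we show that, modulo two, the double cover $\rho\colon S^3\to SO(3)$ compresses into the $2$-skeleton after suspension. We identify $S^3\wedge P^4(2)$ with $P^7(2)$.

\begin{lem}\label{lem:cover}
\leavevmode
\begin{enumerate}
\item There are classes $\beta\in\pi_6(A\wedge S^3)$ and $s\in\pi_6(SO(3)\wedge S^3)$ such that
\[
\rho\wedge1_{S^3}=(a\wedge1)\circ\beta+2s.
\]
\item There is a map $\bar\beta\colon P^7(4)\to A\wedge S^3$ such that the two maps
\[
(\rho\wedge1)\circ\chi,\quad(a\wedge i)\circ\bar\beta\circ\chi\ \colon\ P^7(8)\longrightarrow SO(3)\wedge P^4(2)
\]
are homotopic after one suspension.
\end{enumerate}
\end{lem}

\begin{proof}
Since $SO(3)$ is parallelisable, its top cell splits off stably. The attaching map of the top cell of $SO(3)\wedge S^3$ lies in the stable range, so there is a class $s$ of degree one on that cell. As $\rho$ has degree two, $\rho\wedge1-2s$ vanishes in $\pi_6(SO(3)\wedge S^3,A\wedge S^3)\cong\Z$. This proves (1).

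We have $\pi_6(A\wedge S^3)\cong\pi_2M=\Z/4$, so $\beta$ extends to a map $\bar\beta$ on $P^7(4)$. The suspension of $SO(3)\wedge P^4(2)$ is $4$-connected and $P^8(8)$ has dimension $8$, so it suffices to prove (2) stably. Stably $2(1\wedge i)=0$. Part (1) then shows that the maps $(\rho\wedge1)\circ\chi$ and $(a\wedge i)\circ\bar\beta$ out of $P^7(4)$ agree on the bottom cell. By Lemma~\ref{lem:trick}, it remains to check that
\[
\pi_7^s\bigl(SO(3)\wedge P^4(2)\bigr)\cong\pi_3(M\wedge M)\oplus\pi_1M
\]
is annihilated by two. This is clear for the second summand. If $x\in\pi_3(M\wedge M)$, then $y=(q\wedge1)x\in\pi_2M$ is annihilated by two, and so is a multiple of $i\eta^2$. Therefore
\[
2x=(i\eta q\wedge1)x=(i\wedge1)(y\eta)
\]
vanishes, because $i\eta^3=12i\nu=0$.
\end{proof}

\section{Vector bundles over the seven-sphere}\label{sec:seven}

The bundles in our theorems are easily seen to be non-trivial.

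\begin{lem}\label{lem:nontrivial}
Let $\gamma\in\pi_n(S^3)$ have order two. Then $\tau\circ\gamma=\rho\circ\gamma\neq0$ in $\pi_nSO(4)$. In particular, $(\Sigma\gamma)^*TS^4$ is a non-trivial vector bundle.
\end{lem}

\begin{proof}
For maps into a topological group, composition is additive in the left-hand factor. Thus $\rho\circ\gamma=2(\lambda\circ\gamma)+\tau\circ\gamma=\tau\circ\gamma$. This class is non-zero because $\rho$ is a covering of $SO(3)$, which is a retract of $SO(4)$.
\end{proof}

Write $c\colon SO(3)\to\T$ for the inclusion.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:nontrivial}, the first assertion amounts to $\tau\circ\eta^3=0$ in $\pi_6\T$.

\textbf{First evaluation of $\langle\rho,\kappa\rangle$.} Samelson products of classes of odd degree are symmetric. Using $\rho=2\lambda+\tau$, Theorem~\ref{thm:C}(1) and Lemma~\ref{lem:kappa}, we get
\[
\langle\rho,\kappa\rangle=\langle\lambda,2\kappa\rangle+\langle\kappa,\tau\rangle=\tau\circ J\kappa=\tau\circ\eta^3.
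\]

\textbf{Second evaluation.} By Lemma~\ref{lem:cover}(1) and Theorem~\ref{thm:C}(2),
\[
\langle\rho,\kappa\rangle=\langle c,\kappa\rangle\circ(\rho\wedge1)=\langle a,\kappa\rangle\circ\beta+\langle c,2\kappa\rangle\circ s=\kappa\circ(Ja\circ\beta).
\]
Now $Ja\circ\beta$ lies in $\pi_6(S^3)$, and $\kappa$ extends over $P^4(2)$. So this class is zero by Lemma~\ref{lem:moore}(1), as required.

\textbf{Minimality.} For $d\leq3$ the inclusion $O(d)\to\Top(d)$ is a weak equivalence \cite[Essay V]{KS}, \cite{Hatcher}. For $d\geq5$ the map $\Top(d)/O(d)\to\Top/O$ is $(d+2)$-connected \cite[Essay V, \S5]{KS}, so $\pi_n(\Top(d)/O(d))=0$ for $n\leq6$ other than $n=3$. The kernel of \eqref{eq:forget} is a quotient of this group. As $\pi_2O(d)$ and $\pi_6O(d)$ vanish for $d\geq5$, there is no kernel when $d\geq5$ and $n\leq7$.

For $d=4$, the same argument with Theorem~\ref{thm:FQ} deals with $n\leq4$. For $n=5,6$, the splitting \eqref{eq:split} shows that the only candidates are $\rho\circ\eta$ and $\rho\circ\eta^2$. Their $J$-invariants are $\omega\circ\eta$ and $\omega\circ\eta^2$, which generate $\pi_7(S^3)\cong\Z/2$ and $\pi_8(S^3)\cong\Z/2$ \cite[Propositions 5.8 and 5.9]{Toda}.
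\end{proof}

\begin{rem}
By \eqref{eq:split}, the kernel of $\pi_6O(4)\to\pi_6\Top(4)$ lies in $\pi_6SO(3)\cong\Z/12$. The $3$-torsion is detected by $J$, since $\omega\circ\Sigma^3\omega$ generates $\pi_9(S^3)\cong\Z/3$. So the kernel has order two or four. We have not decided which. Our argument also does not show whether the bundle of Theorem~\ref{thm:B} is piecewise linearly trivial.
\end{rem}

\section{Vector bundles over higher spheres}\label{sec:higher}

Let $\bar\eta\colon P^7(2)\to S^5$ extend $\eta\colon S^6\to S^5$, and consider the composite
\[
f\colon P^7(2)\xrightarrow{\ \bar\eta\ }S^5\xrightarrow{\ \eta^2\ }S^3\xrightarrow{\ \tau\ }\T.
\]
We have just seen that $f$ is null on the bottom cell, so it factors through the top cell. To make this vanishing periodic, we need a bound on the order of the resulting class.

\begin{prop}\label{prop:order}
There is a class $\zeta\in\pi_7\T$ with $f=\zeta\circ q$ and $4\zeta=0$.
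\end{prop}

\begin{proof}
Extend $\kappa$ to $\bar\kappa\colon P^4(2)\to\T_1$. We evaluate the class $\langle\rho,\bar\kappa\rangle\circ\chi\in[P^7(8),\T]$ in two ways.

First, $\langle\rho,\bar\kappa\rangle=2\langle\lambda,\bar\kappa\rangle+\langle\tau,\bar\kappa\rangle$. The first summand is $\langle\lambda,\bar\kappa\rangle\circ i\eta q$, which is annihilated by $\chi$. By Theorem~\ref{thm:C}(1), the second summand is $\tau\circ h$, where $h\colon P^7(2)\to S^3$ agrees with $J\bar\kappa$ up to sign and the order of the smash factors. On the bottom cell, $h$ is $J\kappa=\eta^3$. Since $\pi_7(S^3)\cong\Z/2$, Lemma~\ref{lem:trick} gives $h\circ\chi=\eta^2\circ\bar\eta\circ\chi$. Therefore
\[
\langle\rho,\bar\kappa\rangle\circ\chi=f\circ\chi.
\]

Second, Lemma~\ref{lem:cover}(2) and Theorem~\ref{thm:C}(2) give
\[
\langle\rho,\bar\kappa\rangle\circ\chi=\langle c,\bar\kappa\rangle\circ(a\wedge i)\circ\bar\beta\circ\chi=\langle a,\kappa\rangle\circ\bar\beta\circ\chi=\bar\kappa\circ i\circ(Ja\circ\bar\beta)\circ\chi,
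\]
and this is zero by Lemma~\ref{lem:moore}(2).

Thus $f\circ\chi=0$. Write $f=\zeta_1\circ q$. Then $(4\zeta_1)\circ q$ is null on $P^7(8)$, so $4\zeta_1=8\zeta_2$ for some $\zeta_2\in\pi_7\T$. Since $(2\zeta_2)\circ q$ is null on $P^7(2)$, we may take $\zeta=\zeta_1-2\zeta_2$.
\end{proof}

We need two further classical ingredients. The first is unstable \cite[Chapters V and VII]{Toda}. There are classes $\sigma'''\in\pi_{12}(S^5)$ of order two and $\sigma'\in\pi_{14}(S^7)$ of order eight, with $\Sigma^2\sigma'''=4\sigma'$. The group $\pi_{12}(S^5)$ injects into the stable $7$-stem, where $\sigma'''$ becomes the element $8\sigma$ of order two. Moreover $\pi_{15}(S^7)\cong(\Z/2)^3$. The second ingredient is stable.

\begin{thm}[{\cite[\S12]{Adams}, see also \cite[\S8]{Ravenel}}]\label{thm:adams}
\leavevmode
\begin{enumerate}
\item The mod $16$ Moore spectrum has a self-map $v$ of degree $8$ which induces an isomorphism on $K$-theory, and hence on $KO$-theory.
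\item The elements of the Toda bracket $\langle\eta,2,8\sigma\rangle\subset\pi_9^s$ have non-zero image in $\pi_9KO$.
\item If $\mu\in\pi^s_{8k+1}$ has non-zero image in $\pi_{8k+1}KO$, then $\eta^2\mu\neq0$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:theta}
There is a map $\theta\colon P^{15}(16)\to P^7(2)$ such that $q\circ\theta\circ i=4\sigma'$ and $f\circ\theta$ is null.
\end{lem}

\begin{proof}
The composite $(2\iota_5)\circ\sigma'''$ is stably zero, hence zero. So $\sigma'''$ has a coextension $S^{13}\to P^6(2)$, whose suspension $\theta_0\in\pi_{14}(P^7(2))$ satisfies $q\circ\theta_0=4\sigma'$. The identity of $P^7(2)$ has order four and $\theta_0$ is a suspension, so $4\theta_0=0$. We may therefore extend $\theta_0$ and $\sigma'$ to maps
\[
\theta_1\colon P^{15}(8)\longrightarrow P^7(2),\qquad\bar\sigma\colon P^{15}(8)\longrightarrow S^7.
\]
As $S^7$ is an $H$-space, $(4\iota_7)\circ\sigma'=4\sigma'$. Thus $q\circ\theta_1$ and $(4\iota_7)\circ\bar\sigma$ agree on the bottom cell. By Lemma~\ref{lem:trick}, they agree after composition with $\chi\colon P^{15}(16)\to P^{15}(8)$. Put $\theta=\theta_1\circ\chi$. Then Proposition~\ref{prop:order} gives
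\[
f\circ\theta=\zeta\circ q\circ\theta_1\circ\chi=(4\zeta)\circ\bar\sigma\circ\chi=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $k=0$ take $\gamma_0=\eta^3$ and apply Theorem~\ref{thm:B}. Let $k\geq1$. By the Freudenthal suspension theorem, the self-map of Theorem~\ref{thm:adams}(1) is represented by maps of spaces $v\colon P^{n+8}(16)\to P^n(16)$ for $n\geq15$. Define
\[
\mu_k\colon S^{8k+6}\xrightarrow{\ i\ }P^{8k+7}(16)\xrightarrow{\ v^{k-1}\ }P^{15}(16)\xrightarrow{\ \theta\ }P^7(2)\xrightarrow{\ \bar\eta\ }S^5,
\]
and set $\gamma_k=\eta^2\circ\mu_k\in\pi_{8k+6}(S^3)$. In $\pi_{8k+6}\T$ we have
\[
\tau\circ\gamma_k=f\circ\theta\circ v^{k-1}\circ i=0
\]
by Lemma~\ref{lem:theta}. So $V_k$ is topologically trivial.

By Lemma~\ref{lem:nontrivial}, it remains to see that $\gamma_k$ has order two. Since $S^3$ is a group, $2\gamma_k=(2\eta^2)\circ\mu_k=0$. To see that $\gamma_k\neq0$ we work stably, and write $b\in\pi_8KO$ for the Bott class. By construction $\mu_1$ lies in $\langle\eta,2,8\sigma\rangle$. So by Theorem~\ref{thm:adams}(2), the map on $KO$-homology induced by $\bar\eta\circ\theta$ sends the class of the bottom cell to $\eta b$. As $v$ is a $KO$-equivalence, the Hurewicz image of $v^{k-1}\circ i$ generates
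\[
\widetilde{KO}_{8k+6}\bigl(P^{15}(16)\bigr)\cong\Z/16.
\]
It is therefore an odd multiple of $b^{k-1}$ times the class of the bottom cell. Hence $\mu_k$ has image $\eta b^k\neq0$ in $\pi_{8k+1}KO$, and $\gamma_k$ is stably non-zero by Theorem~\ref{thm:adams}(3).
\end{proof}

\subsection{Digression: complex structures and sphere bundles}\label{sec:digression}
We finish with the two remaining consequences from the introduction.

\begin{cor}
The topologically trivial bundle $V_k$ is not the realification of a complex vector bundle.
\end{cor}

\begin{proof}
Left and right multiplication identify $\pi_{8k+6}SO(4)$ with $\pi_{8k+6}(S^3)\oplus\pi_{8k+6}(S^3)$. A complex structure would reduce the structure group to $SU(2)$, which is one of the two factors, according to the orientation it induces. But by Lemma~\ref{lem:nontrivial} the clutching class of $V_k$ is $\rho\circ\gamma_k=(\gamma_k,\gamma_k)$, which lies in neither summand.
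\end{proof}

\begin{cor}
For every $k\geq0$ there is a topological $S^4$-bundle over $S^{8k+8}$ which is not fibre homotopy equivalent to a smooth bundle of closed $4$-manifolds.
\end{cor}

\begin{proof}
Evaluation at a point makes $\Homeo^+(S^4)\to S^4$ a principal $\Homeo^+(\R^4)$-bundle. It is obtained from the frame bundle $SO(5)\to S^4$ by extending the structure group. As $V_k$ is topologically trivial, $\Sigma\gamma_k$ lifts to $\pi_{8k+7}\Homeo^+(S^4)$. A lift clutches an $S^4$-bundle $E\to S^{8k+8}$ whose boundary homomorphism sends a generator of $\pi_{8k+8}(S^{8k+8})$ to $\Sigma\gamma_k$. In particular, $\Sigma\gamma_k$ becomes null in $E$.

Suppose that $E$ is fibre homotopy equivalent to a smooth bundle $E'$, and let $h\colon S^4\to N$ be the induced equivalence of fibres. Orient $N$ so that $h$ has degree one. Then $h^*TN$ has Euler number $2$ and vanishing Pontryagin class. These invariants classify oriented rank four bundles over $S^4$, so $h^*TN\cong TS^4$. Now $TN$ extends over $E'$ as the vertical tangent bundle, and $h\circ\Sigma\gamma_k$ is null in $E'$. It follows that $V_k$ is trivial, contradicting Theorem~\ref{thm:A}.
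\end{proof}

\end{document}
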